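\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[ruled,vlined,linesnumbered,noend]{algorithm2e}

\newtheorem{observation}{Observation}
\newtheorem{assumption}{Assumption}

\newcommand{\onlinemin}{\texttt{Online-$(k,d)$-Min-Matching}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\rdet}{\rho_{\mathrm{det}}}
\newcommand{\rrand}{\rho_{\mathrm{rand}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{Tight Bounds for Minimum-Cost Online Hypergraph Matching with Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Tight Bounds for Online Hypergraph Matching with Delays}
\institute{}
\maketitle

\begin{abstract}
We study cost minimization in online hypergraph matching with delays, a model of ridesharing due to Pavone, Saberi, Schiffer and Tsao. Requests arrive one at a time, each must be served within $d$ timesteps, and up to $k$ of them can be served together at a monotone, subadditive cost. Pavone et al.\ showed that batching is $(2-\frac1d)$-competitive, and $(2-\frac1d)(1+\ln k)$-competitive in polynomial time. They left open whether the factor $2-\frac1d$ is needed.

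We show that it is needed as $d$ grows. The optimal competitive ratio tends to exactly $2$ for deterministic algorithms whenever $k\ge3$, and for randomized algorithms whenever $k\ge 6$. It is NP-hard to beat $2\ln k-O(\ln\ln k)$, which doubles the known hardness bound and matches batching up to lower order terms. We also give a polynomial-time greedy algorithm that attains the optimal deterministic ratio for $k=3$. Finally, when requests have different deadlines, we show that the optimal ratio is $\Theta(\sqrt k)$.
\end{abstract}

\section{Introduction}

A ridesharing platform saves vehicle miles by putting several customers in one car. Good groups take time to appear, and customers will wait only so long. A common response is \textit{batching}: the platform collects requests for a fixed period, serves them as cheaply as it can, and starts again. Batching separates compatible customers who fall on opposite sides of a boundary, so one may hope that a more adaptive policy does better.

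Pavone, Saberi, Schiffer and Tsao \cite{PSST} gave a model in which this hope can be examined. Customers are the vertices of a hypergraph and arrive one per timestep. A hyperedge is a group of at most $k$ customers who can share a vehicle, and its weight is the cost of the trip. Every customer must be served within $d$ timesteps.

They determined the optimal competitive ratio for utility maximization with $k\ge3$, and for deterministic cost minimization with $k=2$. For cost minimization with $k>2$, they showed that batching loses a factor of at most $2-\frac1d$ on top of the offline algorithm used in each batch. Their impossibility result accounts only for the offline loss, and they asked for this gap to be closed. They also asked what happens when customers differ in their willingness to wait. This paper addresses both questions for cost minimization.

\subsection{Contributions}

Our main result is that the factor of two lost by batching is unavoidable, and that it \emph{multiplies} the computational hardness of the offline problem. Table~\ref{tab:results} summarizes the bounds.

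For every $k\ge3$, no deterministic algorithm has a ratio below $2-\frac2d$. For every $k\ge6$, the optimal randomized ratio also tends to $2$ as $d\to\infty$. Combining the latter construction with set cover, we show that it is NP-hard to beat $2\ln k-O(\ln\ln k)$. To our knowledge, the best previous lower bounds were those of \cite{PSST}.

\begin{table}[h]
\centering
\caption{Competitive ratios in the worst case over $d$. Entries without a theorem number follow from \cite{PSST}. The last row allows heterogeneous deadlines.}\label{tab:results}
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{3pt}
\scriptsize
\begin{tabular}{l|l|l|l}
Setting & Previous lower bound & New lower bound & Upper bound\\ \hline
Deterministic, $k\ge3$ & $3/2$ & $2$ (Thm.~\ref{thm:chain}) & $2$\\
Randomized, $k\ge6$ & $5/4$ & $2$ (Thm.~\ref{thm:rand}) & $2$\\
Polynomial time & $\ln k-O(\ln\ln k)$ & $2\ln k-O(\ln\ln k)$ (Thm.~\ref{thm:hard}) & $2\ln k+2$\\
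Det.\ poly.\ time, $k=3$ & $3/2$ & $2$ (Thm.~\ref{thm:chain}) & $2$ (Thm.~\ref{thm:price})\\
Arbitrary deadlines & -- & $\lfloor\sqrt k\rfloor/2$ (Thm.~\ref{thm:het}) & $2\sqrt k$ (Thm.~\ref{thm:price})
\end{tabular}
\end{table}

On the algorithmic side, we analyze a greedy rule that credits each additional passenger with a fixed fraction of their solo cost. It runs in polynomial time and is optimal among deterministic algorithms for $k=2$ and $k=3$. It is $2\sqrt k$-competitive under arbitrary deadlines, which we show is optimal up to a constant factor. We do not determine the optimal randomized ratio for $k\le5$, although we improve the lower bound in each of the cases $k=2,3,4,5$.

\subsection{Organization}
Section~\ref{sec:model} recalls the model and Section~\ref{sec:related} reviews related work. Section~\ref{sec:online} proves the lower bounds of $2$. Section~\ref{sec:poly} concerns polynomial-time algorithms, and Section~\ref{sec:het} concerns heterogeneous deadlines. Section~\ref{sec:conclusion} lists the questions that remain. Two proofs are deferred to the Appendix.

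\section{Model}\label{sec:model}

We use the model of \cite{PSST}. Vertex $i\in V=[n]$ arrives at timestep $i$. It is \textbf{critical} at timestep $i+d-1$, the last one in which it can be served.

\begin{definition}[Shareability Hypergraph]
A shareability hypergraph with parameters $(n,d,k)$ is a hypergraph $H=([n],E,w)$ with weights $w:E\to\mathbb{R}_{\ge0}$, in which every singleton is an edge and every edge satisfies $|e|\le k$ and $\max e-\min e<d$. We write $w_v$ for $w(\{v\})$.
\end{definition}

\noindent All instances satisfy the two ridesharing assumptions of \cite{PSST}.

\begin{assumption}[Monotonicity]\label{as:mono}
If $e\in E$ and $\emptyset\ne e'\subseteq e$, then $e'\in E$ and $w(e')\le w(e)$.
\end{assumption}

\begin{assumption}[Subadditivity]\label{as:sub}
If $e_1,\dots,e_\ell$ partition $e\in E$, then $w(e)\le\sum_j w(e_j)$.
\end{assumption}

\begin{definition}[\onlinemin{}]
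An edge and its weight become known when its last vertex arrives. From then until its first vertex is critical, inclusive, the algorithm may irrevocably select it. The selected edges must partition $V$, with an unmatched vertex counting as a selected singleton. The goal is to minimize their total weight.
\end{definition}

Let $\OPT(H)$ be the minimum weight of a partition of $V$ into edges. An algorithm is $\rho$-competitive if its expected cost on every fixed instance $H$ is at most $\rho\cdot\OPT(H)$. We write $\rdet(k,d)$ and $\rrand(k,d)$ for the optimal deterministic and randomized ratios with unlimited computation, and $\rdet(k)$ and $\rrand(k)$ for their suprema over $d$. In statements about running time, $k$ is fixed and $d$ is part of the input.

Our constructions specify arrivals only at certain timesteps. Every other timestep is filled with an isolated vertex of weight zero, which affects no cost.

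The following result is our benchmark.

\begin{theorem}[Batching {\cite[Theorem 6]{PSST}}]\label{thm:batch}
Cut the arrivals into batches of $d$ consecutive vertices with a uniformly random shift, and serve each batch using an $\alpha$-approximation for weighted set cover with sets of size at most $k$. This algorithm is $(2-\frac1d)\alpha$-competitive.
\end{theorem}

With a fixed shift the algorithm is $2\alpha$-competitive, because the batches cut each optimal edge into at most two pieces, neither heavier than the edge. Hence $\rrand(k,d)\le2-\frac1d$ and $\rdet(k,d)\le2$. The greedy set cover algorithm \cite{Chvatal} has $\alpha=1+\ln k$, so a ratio of $2\ln k+2$ is attainable in polynomial time.

\section{Related Work}\label{sec:related}

Our results belong to two lines of work: online matching with deadlines, and online covering with delay.

Ashlagi et al.\ \cite{Ashlagi} study utility maximization for pairs with a common waiting time $d$, and \cite{PSST} extends their model to hypergraphs and to costs. Huang et al.\ \cite{Huang} allow arbitrary deadlines in unweighted graphs, and we borrow their distinction between active and passive vertices. Tr\"obst and Udwani \cite{TU} study the maximization problem in hypergraphs when decisions cannot be delayed. For pooling deliveries in pairs, Ma, Ma and Romero \cite{MMR} propose a greedy rule that uses half of a job's solo distance as its opportunity cost, and they bound its regret on a line. Our algorithm extends that idea to hyperedges and general monotone costs.

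In covering problems with delay, one service may handle any number of pending requests. The known ratios are logarithmic or polylogarithmic in the size of the instance for set aggregation \cite{CPSV} and set cover \cite{ACKT}, and polynomial in the number of request types for non-clairvoyant subadditive joint replenishment \cite{Ezra}. A tight deterministic ratio of $2$ also appears in recent models that charge for waiting \cite{LZZ,LRL}. There it comes from balancing waiting cost against service cost. In our setting waiting is free until the deadline, and the difficulty is in choosing who gets the limited seats.

Our lower bounds use several standard tools: Yao's principle \cite{Yao}, weak linear programming duality, Kneser hypergraphs, and Trevisan's hardness theorem for set cover \cite{Trevisan}. The last of these is also the source of the hardness bound in \cite{PSST}.

\section{The Optimal Ratio: \onlinemin{}}\label{sec:online}

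In this section we place no limit on computation. We first settle the deterministic case. We then develop a method for randomized lower bounds and apply it with $k=6$.

\subsection{Deterministic Algorithms: The $k\ge3$ Case}

In the $\frac32$ lower bound of \cite{PSST}, a critical vertex chooses between two identical partners, and the chosen one turns out to have had another ride available. With a third seat this trap can be repeated, because the later ride can itself contain the next choice.

\begin{theorem}[Lower bounds for $k\ge3$]\label{thm:chain}
Let $k\ge3$ and $2\le p\le k-1$. For every $d$,
\[
\rdet(k,d)\ge2-\frac2d
\qquad\text{and}\qquad
\rrand(k,d)\ge2-\frac pd-\binom{p}{\lfloor p/2\rfloor}^{-1}.
\]
\end{theorem}

\begin{proof}
Let $m=\lfloor p/2\rfloor$ and $T=\lceil d/p\rceil-1$, so that $Tp\le d-1$. We may assume $T\ge1$, since otherwise $2-\frac pd\le1$. Define vertices $a_t=td$ for $1\le t\le T+1$, and sets
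\[
P_t=\{td+(T-t)p+i:1\le i\le p\}\qquad(1\le t\le T).
\]
The adversary chooses an $m$-element subset $Q_t\subset P_t$ for each $t$. Put $L_t=P_t\setminus Q_t$ and $L_0=\emptyset$. The edges all have weight $1$. They are the nonempty subsets of the following sets:
\begin{enumerate}
\item $P_t$, for $1\le t\le T$;
\item $L_{t-1}\cup\{a_t\}\cup Q$, for $1\le t\le T$ and every $m$-element subset $Q\subset P_t$;
\item $L_T\cup\{a_{T+1}\}$.
\end{enumerate}
Edges have at most $p+1\le k$ vertices. Their diameters are less than $d$, since $\max P_1-a_1=Tp$ and $\max P_t-\min P_{t-1}=a_{T+1}-\min P_T=d-1$. Both assumptions clearly hold. Taking $Q=Q_t$ for every $t$, together with the last set, shows that $\OPT\le T+1$.

Let $D_t=\{a_t\}\cup Q_t$ for $t\le T$, and $D_{T+1}=\{a_{T+1}\}$. No edge meets two of these sets. The algorithm therefore pays at least $1$ for each $D_t$. For $t\le T$ it pays at least $2$ unless the edge $e_t$ serving $a_t$ contains $Q_t$. Since $|e_t\cap P_t|\le m$, this requires $e_t\cap P_t=Q_t$.

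The edge $e_t$ is selected before $a_{t+1}=a_t+d$ arrives. Until then the revealed hypergraph does not depend on $Q_t,\dots,Q_T$, because every nonempty subset of $P_t$ is an edge. Against a deterministic algorithm we can thus choose $Q_t\ne e_t\cap P_t$ for $t=1,\dots,T$ in turn. The ratio is at least $\frac{2T+1}{T+1}\ge2-\frac pd$, and $p=2$ gives the first claim.

Against a randomized algorithm, choose the $Q_t$ independently and uniformly. The expected cost is then at least $2T+1-T\binom pm^{-1}$, which gives the second claim. \qed
\end{proof}

\begin{corollary}\label{cor:chain}
We have $\rdet(k)=2$ for every $k\ge3$. Moreover, if $d\ge4$ and $k>\lceil\log_2d\rceil$, then
\[
2-\frac{2\lceil\log_2d\rceil+1}{d}\le\rrand(k,d)\le2-\frac1d .
\]
\end{corollary}

\noindent The second statement follows by taking $p=\lceil\log_2d\rceil$ and using $\binom p{\lfloor p/2\rfloor}\ge\frac{2^p}{p+1}$.

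\subsection{Certificates for Randomized Lower Bounds}

For fixed $k$, a randomized algorithm guesses $Q_t$ with constant probability, so the construction above cannot reach $2$. To go further we assign a random value to each vertex. No edge should look like a bargain while it can still be selected, but the optimal edges should be bargains in hindsight.

Let $H$ be a random instance with finitely many outcomes, all having the same vertices and deadlines. For a set $e$ of vertices that are present at a common time, let $H[e]$ be the weighted hypergraph revealed up to and including the first timestep in which a vertex of $e$ is critical. Note that $H[e]$ determines whether $e\in E$ and, if so, $w(e)$.

\begin{definition}[Certificate]
A certificate for $H$ is a random vector $y\in\mathbb{R}_{\ge0}^V$, on the same finite probability space, such that
\[
\Ex\big[y(e)\mid H[e]\big]\le w(e)\quad\text{whenever }e\in E,
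\qquad\text{where } y(e):=\textstyle\sum_{v\in e}y_v .
\]
\end{definition}

\begin{lemma}[Weak duality]\label{lem:cert}
Let $y$ be a certificate for $H$. Let $X_e\ge0$ be a function of $H[e]$ that vanishes when $e\notin E$, and suppose that $\sum_{e\ni v}X_e\ge1$ for all $v$ in every outcome. Then
\[
\Ex\Big[\sum_{e\in E}w(e)X_e\Big]\ge\Ex[y(V)].
\]
In particular, if $\OPT(H)\le Z$ in every outcome, then no randomized algorithm has a competitive ratio below $\Ex[y(V)]/Z$.
\end{lemma}

\begin{proof}
Since $X_e$ is a function of $H[e]$,
\[
\Ex\Big[\sum_{e\in E}w(e)X_e\Big]\ge\sum_e\Ex\Big[X_e\,\Ex\big[y(e)\mid H[e]\big]\Big]
=\Ex\Big[\sum_vy_v\sum_{e\ni v}X_e\Big]\ge\Ex[y(V)].
\]
For the last claim, fix the random bits of the algorithm and let $X_e$ indicate that $e$ is selected. This is a function of $H[e]$, because $e$ cannot be selected later. Now average over the random bits. \qed
\end{proof}

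\noindent As a first example, we improve the bound $\rrand(2)\ge\frac54$ of \cite{PSST}.

\begin{proposition}\label{prop:two}
$\rrand(2)\ge\frac43$.
\end{proposition}

\begin{proof}
Let $d=5$ and $P_t=\{3t+1,3t+2\}$ for $0\le t\le T$. Independently for each $t$, name the two vertices of $P_t$ as $u_t,v_t$ in uniformly random order. For $t<T$, join $u_t$ to both vertices of $P_{t+1}$. These vertices and edges have weight $1$. The edges $\{u_t,v_{t+1}\}$ show that $\OPT\le T+2$.

Set $y_{u_t}=\frac13$ and $y_{v_t}=1$. Both vertices of $P_t$ leave before $P_{t+2}$ arrives, so the naming of $P_{t+1}$ is still hidden when they are critical. Every edge of size two therefore has conditional value $\frac13+\frac23=1$. Thus $y$ is a certificate, and $y(V)=\frac43(T+1)$. Let $T\to\infty$. \qed
\end{proof}

\subsection{Randomized Algorithms: The $k\ge6$ Case}

\begin{theorem}[Optimal randomized ratio]\label{thm:rand}
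For every $\gamma<2$ and all sufficiently large $d$, there are a random instance $H$ with edges of size at most $6$, a certificate $y$, and a number $Z>0$ such that $\OPT(H)\le Z$ and $y(V)\ge\gamma Z$ in every outcome. Consequently, for every $k\ge6$,
\[
\rrand(k)=\lim_{d\to\infty}\rrand(k,d)=2 .
\]
\end{theorem}

Before the proof, we explain where the six seats go. An optimal ride of cost $1$ carries three \emph{winners}, of values $\frac13$, $\frac23$ and $1$, for a total of $2$. The $j$th winner is hidden among $j$ candidates until the earlier winners have left. Until then each of these candidates has expected value $\frac13$. When the $j$th winner is critical, a ride containing it and later candidates is therefore worth only $\frac j3+\frac{3-j}3=1$. The $0+1+2$ other candidates are \emph{losers} of value zero, and they fill the three remaining seats of later rides.

Losers who share a ride form an edge that is visible before anyone knows they are losers. We must hide it among other edges without ever letting two winners from the same pool share one. The next lemma does this.

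\begin{lemma}[Pools]\label{lem:pool}
Let $j\in\{2,3\}$, let $s\ge1$ be an integer, and put $\theta_j=\frac1j\big(j-1+\frac1s\big)$. There is an integer $q\ge1$ such that, for every positive multiple $N$ of $q$, there are a finite set $P$, a fixed family of $j$-element subsets of $P$ (called groups) covering $P$, and a random subset $Q\subset P$ with the following properties.
\begin{enumerate}
\item $|Q|=N$ in every outcome, and $\Pr[v\in Q]\le\frac1j$ for every $v\in P$.
\item In every outcome, each group contains at most one element of $Q$.
\item In every outcome, $P\setminus Q$ can be partitioned into $\theta_jN$ groups.
\end{enumerate}
\end{lemma}

\noindent The proof is in Appendix~\ref{pf:pool}. We call this structure a \emph{$j$-pool} with winners $Q$ and losers $P\setminus Q$. A \emph{$1$-pool} consists of $N$ winners and no losers, and its groups are the singletons.

\begin{proof}[Theorem~\ref{thm:rand}]
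Fix positive integers $T$ and $s$.

\medskip\noindent\textit{Vertices.}
For words $\sigma$ over $\{2,3\}$ of length at most $T$, define scales $W_\sigma$ and counts $N_\sigma$ by
\[
W_\emptyset=1,\qquad W_{\sigma j}=\tfrac j3W_\sigma,\qquad N_{\sigma j}=\theta_jN_\sigma .
\]
Since $\theta_2,\theta_3$ are rational, we can choose $N_\emptyset$ so that every $N_\sigma$ is a positive multiple of both integers $q$ from Lemma~\ref{lem:pool}. Words of length less than $T$ are called \emph{nodes}. Node $\sigma$ owns three pools $P_{\sigma,1},P_{\sigma,2},P_{\sigma,3}$, where $P_{\sigma,j}$ is a $j$-pool with $N_\sigma$ winners. All pools are disjoint, and their winner sets are independent.

\medskip\noindent\textit{Arrival times.}
Define a list $\Lambda_\sigma$ recursively as the concatenation
\[
\Lambda_\sigma=\big(P_{\sigma,1},\ \Lambda_{\sigma2},\ P_{\sigma,2},\ \Lambda_{\sigma3},\ P_{\sigma,3}\big),
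\]
where each pool is listed in a fixed order and $\Lambda_\sigma$ is empty if $|\sigma|=T$. Let $\phi(v)$ be the position of $v$ in $\Lambda_\emptyset$, and let $d$ be any integer larger than the length of that list. A vertex $v$ of node $\sigma$ arrives at time $|\sigma|d+\phi(v)$. Vertices of one node thus arrive less than $d$ apart. The vertices of node $\sigma j$ are listed before $P_{\sigma,j}$ and after every $P_{\sigma,i}$ with $i<j$, which gives the following.

\begin{observation}\label{obs:time}
Every vertex of node $\sigma j$ arrives while all of $P_{\sigma,j}$ is present, and after all of $P_{\sigma,i}$ has left for each $i<j$.
\end{observation}

\noindent\textit{Edges.}
There are two kinds.
\begin{itemize}
\item[(A)] Every nonempty subset of a group of $P_{\sigma,j}$ is an edge of weight $\frac j3W_\sigma$.
\item[(B)] Let $x$ be a nonempty set of vertices of node $\sigma$ with at most one vertex in each pool. If $\sigma=\tau j$, let $g$ be a possibly empty set of \emph{losers} contained in a group of $P_{\tau,j}$. If $\sigma=\emptyset$, let $g=\emptyset$. Whenever $|g\cup x|\ge2$, the set $g\cup x$ is an edge of weight $W_\sigma$.
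\end{itemize}
An edge of kind (B) meets at least two pools, so no set is of both kinds. Edges have at most six vertices, and their diameters are less than $d$ by Observation~\ref{obs:time}.

Assumptions~\ref{as:mono} and~\ref{as:sub} are immediate for kind (A). Consider a nonempty subset of an edge $g\cup x$ of kind (B). If it lies in $g$, it is of kind (A) and has weight $\frac j3W_\tau=W_\sigma$. If it is a single vertex of $P_{\sigma,i}$, it has weight $\frac i3W_\sigma$. Otherwise it is of kind (B) and has weight $W_\sigma$. This proves monotonicity. A partition of $g\cup x$ either has a part of weight $W_\sigma$, or consists of at least two singletons from different pools of $\sigma$. In the latter case its weight is at least $(\frac13+\frac23)W_\sigma$. This proves subadditivity.

\medskip\noindent\textit{The certificate.}
Set $y_v=\frac j3W_\sigma$ if $v$ is a winner of $P_{\sigma,j}$, and $y_v=0$ for all other vertices. An edge of kind (A) contains at most one winner, so $y(e)\le w(e)$ in every outcome.

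Now let $e=g\cup x$ be of kind (B), with $x$ in node $\sigma$. On the event $e\in E$ we have $y(g)=0$. Let $i$ be the smallest index such that $x$ meets $P_{\sigma,i}$, and consider $j>i$. The choice of winners in $P_{\sigma,j}$ affects only edges that contain a vertex of node $\sigma j$ (and no edges if $|\sigma j|=T$). By Observation~\ref{obs:time}, no such vertex belongs to $H[e]$. These winners are therefore independent of $H[e]$, and
\[
\Ex\big[y(e)\mid H[e]\big]\le\frac i3W_\sigma+\sum_{j=i+1}^3\frac1j\cdot\frac j3W_\sigma=W_\sigma=w(e).
\]
Hence $y$ is a certificate.

\medskip\noindent\textit{The ratio.}
Put $\mu=\frac23\theta_2+\theta_3=1+\frac2{3s}$. The recursions give $\sum_{|\sigma|=t}N_\sigma W_\sigma=N_\emptyset\mu^t$, so
\[
y(V)=\sum_{|\sigma|<T}\Big(\frac13+\frac23+1\Big)N_\sigma W_\sigma=2N_\emptyset\sum_{t=0}^{T-1}\mu^t .
\]
To bound $\OPT$, split the winners of each node $\sigma$ into $N_\sigma$ triples with one vertex from each pool. For each node $\tau$ and $j\in\{2,3\}$, split the losers of $P_{\tau,j}$ into $N_{\tau j}$ groups. If $\tau j$ is a node, join these groups one-to-one with its triples. If $|\tau j|=T$, serve each group by itself at cost $W_{\tau j}$. The triples of the root are also served by themselves. This partitions the vertices into edges, and
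\[
\OPT(H)\le Z:=\sum_{|\sigma|\le T}N_\sigma W_\sigma=N_\emptyset\sum_{t=0}^T\mu^t .
\]
As $s\to\infty$ we have $\mu\to1$, and so $y(V)/Z\to\frac{2T}{T+1}$. Choosing first $T$ and then $s$ large makes this ratio at least $\gamma$. The last claim of the theorem follows from Lemma~\ref{lem:cert} and Theorem~\ref{thm:batch}. \qed
\end{proof}

\section{Polynomial-Time Algorithms}\label{sec:poly}

In this section we show that batching with the greedy set cover algorithm is optimal up to lower order terms for large $k$. We then give a better algorithm for small $k$.

\subsection{Lower Bounds}

Let $B$-\texttt{SC} denote unweighted set cover with sets of size at most $B$. Trevisan \cite{Trevisan} proved that, for some constant $c_0$ and all sufficiently large $B$, it is NP-hard to approximate $B$-\texttt{SC} within $\ln B-c_0\ln\ln B$.

\begin{theorem}[Optimal polynomial-time ratio]\label{thm:hard}
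There is a constant $c$ such that, for all sufficiently large $k$, no deterministic polynomial-time algorithm for \onlinemin{} is $(2\ln k-c\ln\ln k)$-competitive for all $d$, unless $\mathrm{P}=\mathrm{NP}$. The same holds for randomized algorithms unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{theorem}

\noindent The theorem follows from Trevisan's result and the next lemma, applied with $B=\lfloor k/6\rfloor$ and $\gamma=2-\frac1{\ln k}$. The lemma says that an online algorithm yields an offline algorithm with almost half its ratio.

\begin{lemma}[Reduction from set cover]\label{lem:reduction}
Let $k\ge6B$ and $0<\gamma<2$. If \onlinemin{} has a polynomial-time algorithm $\cA$ that is $\rho$-competitive for all $d$, then $B$-\texttt{SC} has a polynomial-time $\frac\rho\gamma$-approximation. The approximation is deterministic if $\cA$ is, and otherwise succeeds with probability at least $\frac23$.
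\end{lemma}

\begin{proof}
Fix $d$, $H=(V,E,w)$, $y$ and $Z$ as in Theorem~\ref{thm:rand}. The size of $H$ and its number of outcomes depend only on $\gamma$, and its weights are rational. Let $(U,\cS)$ be an instance of $B$-\texttt{SC} with $U=\{0,\dots,m-1\}$ and optimum $\kappa^*$.

\medskip\noindent\textit{The product instance.}
For each outcome of $H$ we define an instance $H'$ on $V\times U$ with waiting time $d'=(2d-1)m$. The vertex $(v,z)$, called a copy of $v$, arrives at time $2mv+z$. If $|v-u|<d$, any copies of $u$ and $v$ arrive at most $2m(d-1)+m-1<d'$ apart. If $v-u\ge d$, every copy of $v$ arrives at least $2md-(m-1)>d'$ timesteps after every copy of $u$.

The edges of $H'$ are the nonempty sets $f\subseteq e\times S$ with $e\in E$ and $S\in\cS$. The weight of $f$ is $w(\pi(f))$, where $\pi$ is the projection to $V$. Edges have at most $6B\le k$ vertices and diameter less than $d'$, and $H'$ has polynomial size. Monotonicity is inherited from $H$. So is subadditivity: the parts of a partition of $f$ project to a cover of $\pi(f)$, which can be trimmed to a partition without increasing its weight.

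Trim an optimal set cover to a partition of $U$, and take its product with an optimal partition of $V$. This shows that
\begin{equation}\label{eq:optprod}
\OPT(H')\le\kappa^*Z .
\end{equation}

\noindent\textit{Extracting a cover.}
Suppose first that $\cA$ is deterministic, and run it on $H'$ for every outcome of $H$. For each selected edge $f$, fix a set $S_f\in\cS$ containing the projection of $f$ to $U$. In every run and for every $v\in V$, the sets $S_f$ with $v\in\pi(f)$ cover $U$, since all copies of $v$ are served. Output the smallest of all these covers, and let $\kappa$ be its size. Note that $\kappa$ does not depend on the outcome of $H$. Define
\[
X_e=\frac1\kappa\,\big|\{f:\ \cA\text{ selects }f\text{ and }\pi(f)=e\}\big| .
\]
By the choice of $\kappa$, we have $\sum_{e\ni v}X_e\ge1$ for all $v$ in every outcome.

An edge $f$ with $\pi(f)=e$ contains a copy of $u=\min e$. It can only be selected before any copy of a vertex $v\ge u+d$ arrives, and until then the input to $\cA$ is determined by $H[e]$. Hence $X_e$ is a function of $H[e]$, and
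\begin{equation}\label{eq:extract}
\kappa\gamma Z\overset{(a)}{\le}\Ex_H\big[\text{cost of $\cA$ on }H'\big]\overset{(b)}{\le}\rho\kappa^*Z .
\end{equation}
Here $(a)$ is Lemma~\ref{lem:cert} and $(b)$ follows from \eqref{eq:optprod}. Thus $\kappa\le\frac\rho\gamma\kappa^*$.

If $\cA$ is randomized, carry out the construction with some $\gamma'\in(\gamma,2)$ in place of $\gamma$, and use the same random bits in all runs. Inequality $(a)$ of \eqref{eq:extract} holds for each choice of bits, and $(b)$ holds on average. So $\Ex[\kappa]\le\frac\rho{\gamma'}\kappa^*$. By Markov's inequality, $\kappa>\frac\rho\gamma\kappa^*$ has probability at most $\gamma/\gamma'<1$. The best of a constant number of independent repetitions has the required guarantee. \qed
\end{proof}

\subsection{Algorithms}

For $k=3$ and large $d$, greedy batching guarantees a ratio of about $4.2$, while Theorem~\ref{thm:chain} gives a lower bound of $2$. Algorithm~\ref{alg:price} closes this gap. It serves each critical vertex by the cheapest available ride, after subtracting a credit $\lambda w_v$ for every other passenger $v$. For $k=2$ and $\lambda=\frac12$ this is essentially the rule of \cite{MMR}, with the added option of serving the critical vertex alone.

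\begin{algorithm}[h]
\caption{\texttt{Credit-Greedy}$(H,\lambda)$}\label{alg:price}
\textbf{Input:} Shareability hypergraph $H=(V,E,w)$, parameter $\lambda\in(0,1]$\;
\textbf{Output:} A partition $M$ of $V$ into edges\;
$M\leftarrow\emptyset$\;
\For{each timestep}{
\While{some unserved vertex $u$ is critical}{
Among the revealed edges $e\ni u$ with no served vertex, choose one minimizing $w(e)-\lambda\sum_{v\in e\setminus\{u\}}w_v$\;
$M\leftarrow M\cup\{e\}$\;
}}
\textbf{Return} $M$
\end{algorithm}

\begin{theorem}[Performance of \texttt{Credit-Greedy}]\label{thm:price}
\texttt{Credit-Greedy} runs in polynomial time and has competitive ratio at most
\[
R_k(\lambda):=\sum_{i=0}^{k-1}\max\big\{\lambda,(1-\lambda)^i\big\}.
\]
In particular, $R_2(\frac12)=\frac32$, $R_3(\frac12)=2$, and $R_k(1/\sqrt k)\le2\sqrt k$.
\end{theorem}

\begin{proof}
Each edge is examined at most $k$ times, which gives the running time. When $e$ is chosen for $u$, call $u$ \emph{active} and the other vertices of $e$ \emph{passive}. Charge $c_v=\lambda w_v$ to each passive vertex, and charge the remainder $c_u=w(e)-\lambda\sum_{v\in e\setminus\{u\}}w_v$ to $u$. The charges sum to the cost of the algorithm. Since $\{u\}$ was a possible choice, $c_u\le w_u$.

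Fix an edge $e^*$ of an optimal partition. Let $u_1,\dots,u_m$ be its active vertices in the order they were served, and put $C_j=\sum_{l\ge j}c_{u_l}$, with $C_{m+1}=0$. When $u_j$ is served, all of $e^*$ has arrived and $u_j,\dots,u_m$ are unserved. By Assumption~\ref{as:mono}, $\{u_j,\dots,u_m\}$ is a possible choice of weight at most $w(e^*)$. Therefore
\[
c_{u_j}\le w(e^*)-\lambda\sum_{l>j}w_{u_l}\le w(e^*)-\lambda C_{j+1}.
\]
This says $C_j\le w(e^*)+(1-\lambda)C_{j+1}$, so $C_1\le w(e^*)\sum_{i=0}^{m-1}(1-\lambda)^i$. The edge $e^*$ has at most $k-m$ passive vertices, each charged at most $\lambda w(e^*)$. Its total charge is thus at most $R_k(\lambda)w(e^*)$. Summing over $e^*$ proves the ratio. The last estimate follows from $R_k(\lambda)\le k\lambda+\frac1\lambda$. \qed
\end{proof}

\noindent By Corollary~\ref{cor:chain}, the ratio $2$ for $k=3$ is optimal among deterministic algorithms. For $k=2$ the theorem recovers the optimal ratio $\frac32$ of \cite{PSST}.

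\section{Heterogeneous Deadlines}\label{sec:het}

Now let each vertex $i$ have its own critical timestep $t_i\ge i$. The diameter condition is replaced by $\max e\le\min_{i\in e}t_i$ for all $e\in E$, which says that the vertices of an edge are present at a common time.

The proofs of Lemma~\ref{lem:cert} and Theorem~\ref{thm:price} apply without change. Moreover, \texttt{Credit-Greedy} does not need to learn $t_i$ until $i$ is critical. The next result shows that its guarantee has the right order, and that equal waiting times are essential to the constant ratio of batching.

\begin{theorem}[Optimal order under heterogeneous deadlines]\label{thm:het}
With heterogeneous deadlines, no randomized algorithm has a competitive ratio below $\frac12\lfloor\sqrt k\rfloor$, even if all deadlines are announced in advance. The optimal ratio is therefore $\Theta(\sqrt k)$, with or without randomization and with or without a polynomial time limit.
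\end{theorem}

The construction is again a tree of pools. In Theorem~\ref{thm:rand}, losers survive for only one level of the tree. With heterogeneous deadlines they can wait for seats over many levels, so each ride can have about $\sqrt k$ winners, each hidden among $\sqrt k$ candidates. Appendix~\ref{pf:het} gives the proof.

\section{Conclusions}\label{sec:conclusion}

We showed that batching has the optimal worst-case cost guarantee as $d\to\infty$. This holds among deterministic algorithms for $k\ge3$, among randomized algorithms for $k\ge6$, and, up to an additive $O(\ln\ln k)$, among polynomial-time algorithms. With heterogeneous deadlines the optimal ratio grows to $\Theta(\sqrt k)$, and a greedy rule attains this order.

The main remaining question is whether randomization helps for small vehicles. For $k=3,4,5$, Theorem~\ref{thm:chain} gives $\rrand(k)\ge\frac32,\frac53,\frac{11}6$ respectively, and we do not know whether the upper bound of $2$ can be improved. For $k=2$, Proposition~\ref{prop:two} narrows the range to $[\frac43,\frac32]$. The exact ratios for finite $d$ and the constant in Theorem~\ref{thm:het} are also open.

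\appendix

\section{Appendix: Deferred Proofs}

\subsection{Proof of Lemma~\ref{lem:pool}}\label{pf:pool}

We use a Kneser hypergraph with repeated vertices. A \emph{label} is an $s$-element subset of $[js+1]$. Let $M$ be the number of partitions of a set of size $(j-1)s$ into blocks of size $s$. Put $q=M\binom{js}{s-1}$ and write $N=hq$.

Let $P$ contain $hM$ vertices with each label. A group is a set of $j$ vertices with pairwise disjoint labels, so every vertex lies in some group. Draw $i$ uniformly from $[js+1]$, and let $Q$ be the set of vertices whose label contains $i$.

Then $|Q|=hM\binom{js}{s-1}=N$, and each vertex lies in $Q$ with probability $\frac s{js+1}<\frac1j$. This is the first property. Two disjoint labels cannot both contain $i$, which is the second.

For the third, list every partition of $[js+1]\setminus\{i\}$ into $j$ blocks of size $s$, repeating each partition $h$ times. Every label that avoids $i$ occurs as a block exactly $hM$ times in this list. Assign a different vertex with that label to each occurrence. This partitions $P\setminus Q$ into groups. Since $|P|=\frac{js+1}sN$, the number of groups is $\frac1j(|P|-N)=\theta_jN$. \qed

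\subsection{Proof of Theorem~\ref{thm:het}}\label{pf:het}

The upper bound is Theorem~\ref{thm:price}. For the lower bound, let $r=\lfloor\sqrt k\rfloor$. We may assume $r\ge2$. Fix $T>r$ and put $N=r^{T-1}$.

\subsubsection{Vertices and deadlines.}
Nodes are now the words over $[r]$ of length less than $T$. Node $\sigma$ owns $r$ pools $P_{\sigma,1},\dots,P_{\sigma,r}$. Each pool consists of $N_\sigma=N/r^{|\sigma|}$ disjoint \emph{rows} of $r$ vertices. Independently in each row, one uniformly random vertex is a winner and the others are losers.

The schedule is produced by visiting the root. To visit $\sigma$, first release all its vertices in a fixed order, one per timestep. Then, for $j=1,\dots,r$, visit $\sigma j$ if it is a node, and afterwards declare all of $P_{\sigma,j}$ critical at the timestep of the most recent arrival. This schedule does not depend on the winners, so announcing it reveals nothing.

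\subsubsection{Edges.}
The pools \emph{above} a node $\sigma=j_1\cdots j_t$ are $P_{j_1\cdots j_{i-1},\,j_i}$ for $i=1,\dots,t$, in this order. A \emph{load} for $\sigma$ is a possibly empty set of losers drawn from the last $\min(r,t)$ of these pools, using at most one row of each.

The edges all have weight $1$. They are the sets $g\cup x$, where $g$ is a load for some node $\sigma$, and $x$ is a nonempty set of vertices of $\sigma$ that either lies in one row or has at most one vertex in each pool. An edge has at most $r(r-1)+r\le k$ vertices, all present when the last vertex of $\sigma$ arrives.

A subset of $g\cup x$ that meets $x$ is clearly an edge. For a nonempty subset of $g$, let $\tau$ be the deepest node it meets. Its part in $\tau$ lies in one row, and the rest is a load for $\tau$, so it too is an edge. As the weights are all $1$, both assumptions hold.

\subsubsection{The certificate.}
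Give each winner the value $\frac12$ and every other vertex the value $0$. Consider an edge $e=g\cup x$ with $x$ in node $\sigma$. On the event $e\in E$ we have $y(g)=0$. If $x$ lies in one row, then $y(e)\le\frac12$.

Otherwise, let $i$ be the smallest index such that $x$ meets $P_{\sigma,i}$. For $j>i$, the winners of $P_{\sigma,j}$ affect only edges that meet the subtree rooted at $\sigma j$. The vertices of that subtree arrive after $P_{\sigma,i}$ has left, so these winners are independent of $H[e]$. Therefore
\[
\Ex\big[y(e)\mid H[e]\big]\le\frac12+\frac{r-1}{2r}<1 .
\]
Thus $y$ is a certificate. Each level of the tree has $rN$ rows, so $y(V)=TrN/2$.

\subsubsection{The offline cost.}
Split the winners of each node $\sigma$ into $N_\sigma$ rides with one vertex from each pool. This makes $N$ rides per level and $TN$ in total.

Consider a pool $P_{\sigma,j}$ with $|\sigma|+r<T$. For each $i=1,\dots,r$, the subtree rooted at $\sigma j$ has $r^{i-1}\cdot N_\sigma/r^i=N_\sigma/r$ rides at level $|\sigma|+i$. These are $N_\sigma$ rides in all. Assign the rows of $P_{\sigma,j}$ to them one-to-one, and add the losers of each row to its ride. After this is done for all such pools, every ride has received at most one row from each of the last $r$ pools above its node. It is therefore still an edge.

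The losers that remain lie in the $r^2N$ rows of the last $r$ levels, and can be served with one edge per row. Hence $\OPT\le(T+r^2)N$ in every outcome. By Lemma~\ref{lem:cert}, every algorithm has ratio at least $\frac r2\cdot\frac T{T+r^2}$. Letting $T\to\infty$ completes the proof. \qed

\end{document}
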